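\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=2.6cm]{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{prop}[lemma]{Proposition}
\newtheorem{coro}[lemma]{Corollary}
\newtheorem{thm}[lemma]{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[lemma]{Definition}
\newtheorem{remark}[lemma]{Remark}
\newtheorem{example}[lemma]{Example}

\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\A{\mathcal A}
\def\V{\mathcal V}
\def\T{\mathcal T}
\def\PP{\mathbb P}
\def\Fin{\operatorname{Fin}}
\def\vol{\operatorname{vol}}
\def\le{\leqslant}
\def\ge{\geqslant}
\newcommand{\gv}[1]{\langle #1\rangle}

\title{Minimal alphabets for parallel addition\\ in algebraic bases}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\beta$ be an algebraic number with $|\beta|>1$ and no conjugate of modulus~$1$, and let $M$ be its Mahler measure. We ask for the least number of digits with which addition in base $\beta$ can be done in constant time, in parallel on blocks. For $M\ge3$ we show that it is $\lfloor M\rfloor+1$. The only possible exceptions are roots of polynomials with coefficients in $\{-1,0,1\}$ for which $M$ lies less than $2^{4-M^2}$ below an integer, and they need at most one more digit. For $M\ge4$ an exact criterion settles these bases too. The lower bound holds for arbitrary complex digits, and it is attained with digits in $\Z[\beta]$. For $M<3$, four digits always suffice.
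\end{abstract}

\section{Introduction}

Fix a complex base $\beta$ with $|\beta|>1$, and a finite alphabet $\A\subset\mathbb C$ containing $0$ and at least one other digit. We write $\Fin_\A(\beta)$ for the set of finite sums $\sum x_i\beta^i$ with $i\in\Z$ and $x_i\in\A$. If the alphabet is redundant enough, two such sums can be added with carries that travel only a bounded distance, hence in constant time in parallel. For integer bases this goes back to Avizienis~\cite{Av} and to Chow and Robertson~\cite{CR}. Kornerup~\cite{Ko} let the algorithm work on blocks of $k$ digits.

Frougny, Pelantov\'a and Svobodov\'a~\cite{FPS1} proved that some alphabet allows parallel addition whenever $\beta$ is algebraic with no conjugate of modulus~$1$. This condition is also necessary, both for consecutive integer digits~\cite{FHPS} and for digits in $\Z[\beta]$ with $1\in\Fin_\A(\beta)$~\cite{Le}. The question that remains is how many digits are needed.

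Let $f$ be the minimal polynomial of $\beta$. For $k=1$ and consecutive integer digits, the lower bounds $\lceil\beta\rceil$ (for real $\beta>1$) and $|f(1)|$ (for algebraic integers) are proved in~\cite{FPS2}. That paper finds the minimum for rational bases, quadratic Pisot units and certain roots of integers, and leaves the other bases open. For arbitrary $k$, bounds for some families of Parry numbers are given in~\cite{FHPS}. Alphabets in $\Z[\beta]$ and larger rings were studied by Legersk\'y~\cite{Le} and by Legersk\'y and Svobodov\'a~\cite{LS}.

We use the definition of parallel computation in~\cite{FPS1}, which permits any block length, and we put no restriction on the digits. Let $\mu(\beta)$ be the least cardinality of an alphabet allowing parallel addition. If $f=f_d\prod_i(X-\beta_i)$ is primitive in $\Z[X]$, the \emph{Mahler measure} of $\beta$ is $M=|f_d|\prod_i\max(1,|\beta_i|)$. Our main result, Theorem~\ref{main}, is that
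$$\mu(\beta)=\lfloor M\rfloor+1$$
whenever $M\ge3$, apart from a thin set of algebraic units which may need one more digit. So the rule that an integer base $b$ needs $b+1$ digits extends to algebraic bases, with $M$ in the place of $b$. For $M\ge4$, Theorem~\ref{criterion} gives $\mu(\beta)$ with no exception. For $M<3$ we obtain only $\lfloor M\rfloor+1\le\mu(\beta)\le4$.

\medskip

Here is the plan. Section~\ref{algo} gives a parallel algorithm for alphabets with a certain covering property, and Section~\ref{lower} proves the lower bound. The next three sections construct an optimal alphabet. In Section~\ref{zero} we find a word $\omega$ that can be forced to represent zero without identifying too many other words. In Section~\ref{almost} we choose digits for which $\omega$ represents zero, and for which long blocks represent almost all of the numbers that the algorithm needs. In Section~\ref{all} we multiply these digits by a large number and perturb one of them, so that $\omega$ represents~$1$. Random insertions of $\omega$ then steer the carries away from the missing numbers, whatever the input is. The randomness is used only to prove that suitable words exist, and the algorithm is deterministic. Section~\ref{final} draws the conclusions.

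Several tools are borrowed. The geometric setting is that of arithmetic codings of hyperbolic automorphisms, introduced by Vershik and surveyed in~\cite{Sc}. We use the separation argument of Garsia~\cite{Ga}, the averaging over projections of Kaufman~\cite{Ka}, and entropy increments in the manner of Kaimanovich and Vershik~\cite{KV}. The nearly invertible feedback in Section~\ref{all} is modelled on a Feistel cipher. Growth rates of the kind used below were compared with the Mahler measure by Breuillard and Varj\'u~\cite{BV}.

\section{Preliminaries}\label{prelim}

Throughout, $\beta$ is algebraic of degree $d$, with $|\beta|>1$ and no conjugate of modulus~$1$, and $R=\Z[\beta,\beta^{-1}]$. The letters $c$ and $C$ denote positive constants that may change from line to line.

A function $(u_i)_{i\in\Z}\mapsto(v_i)_{i\in\Z}$ is \emph{computable in parallel} if, for some $k,r,t$, every block $v_{ki+k-1}\cdots v_{ki}$ is the same function of the window $u_{ki+k-1+t}\cdots u_{ki-r}$. It is a \emph{conversion} if it sends each finitely supported sequence to a finitely supported sequence with the same value $\sum u_i\beta^i$. The alphabet $\A$ \emph{allows parallel addition} if some conversion from $\A+\A$ to $\A$ is computable in parallel.

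\subsection*{Generic digits}

Let $e_0=0$, and let $e_1,\dots,e_{N-1}$ be the standard basis of $R^{N-1}$. The \emph{generic value} of a finite word $w$ on the letters $0,\dots,N-1$ is $\gv w=\sum_i e_{w_i}\beta^i$. If the letters stand for the digits $0,a_1,\dots,a_{N-1}$, the value of $w$ is $a\cdot\gv w$. Put
$$g_N=\lim_{n\to\infty}\bigl(\#\{\gv w : w=w_{n-1}\cdots w_0\}\bigr)^{1/n}\le N .$$
By submultiplicativity the limit exists and is also the infimum.

\subsection*{The ring $R$ as a lattice}

Let $K_+$ be the product of the completions of $\Q(\beta)$ at the places $v$ with $|\beta|_v>1$, and $K_-$ the product at those with $|\beta|_v<1$. Every Archimedean place occurs in $K=K_+\times K_-$. We normalize $|x|_v$ to be the factor by which $x$ multiplies Haar measure, so that $\beta$ multiplies volume by $M$ in $K_+$ and by $1/M$ in $K_-$. We write $\|x\|$ for the largest absolute value of a coordinate of $x$, using the ordinary modulus at Archimedean places. The closed ball of radius $\rho$ is $B(\rho)=B_+(\rho)\times B_-(\rho)$, and the radius is omitted when it is $1$. A \emph{box} is a product of balls, one for each place.

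The ring $R$ has finite index in the ring of numbers that are integral at all other places. Hence its diagonal image in $K$ is discrete and cocompact, and
\begin{equation}\label{product}
[R:zR]=\prod_{v}|z|_v\ge1\qquad(z\in R,\ z\ne0),
\end{equation}
the product being over the places of $K$. See~\cite{We} for these facts and for Fourier analysis on $K$. We fix a bounded fundamental domain $F_0$ for $R$ which contains a neighbourhood of $0$ and is a finite union of products of a parallelepiped with a compact open set. It is given volume $1$. The points $x\in F_0$ with $x+B(\rho)\not\subset F_0$ have volume $O(\rho)$.

\begin{lemma}\label{lattice}
\begin{enumerate}
\item[(a)] A box of volume $V$ in $K$ contains $O(1+V)$ points of $R$.
\item[(b)] If $m<n$ and $z\in R$ lies in $\beta^nB_+(C)\times\beta^mB_-(C)$, then $z=\sum z_i\beta^i$ with integers $z_i=O(1)$ and with $m-O(1)\le i\le n+O(1)$.
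\item[(c)] For $n\ge d$, the first $d$ and the last $d$ of the powers $1,\beta,\dots,\beta^{n-1}$ together generate the same additive group as all $n$ of them.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) By~\eqref{product}, a box of small enough volume contains at most one point of $R$. Subdivide an Archimedean side.

(b) Put $x_n=\beta^{-n}(z_+,0)$ and $x_m=\beta^{-m}(0,-z_-)$. For $m<i<n$, let $x_i\in F_0$ be congruent to $\beta^{-i}(z_+,0)$ modulo $R$. The elements $\beta x_{i+1}-x_i$ lie in a fixed finite subset of $R$, and $z=\sum_{m\le i<n}(\beta x_{i+1}-x_i)\beta^i$.

(c) Let $\ell$ be a prime and $e$ the degree of $f$ modulo $\ell$. Modulo $\ell$, the relations $\beta^jf(\beta)=0$ with $0\le j<n-d$ express each $\beta^i$ with $e\le i<n-d+e$ by lower powers. So the quotient of the two groups is divisible by every prime. Being finitely generated, it is zero.
\end{proof}

For $\eta$ in $K_+$ or $K_-$, put $V(\eta)=\prod_v\max(1,|\eta|_v)$.

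\begin{lemma}\label{small}
Let $\mathcal D\subset R^s$ be finite, let $\gamma=\beta^p$, and let $\V$ be a set of sums $\sum_{0\le i<p}\delta_i\beta^i$ with $\delta_i\in\mathcal D$. There is a constant $C_0$, depending only on $\beta$ and $\mathcal D$, with the following properties.
\begin{enumerate}
\item[(a)] A vector equals $\sum_{0\le i<m}v_i\gamma^i$ for at most $C_0^m$ sequences $(v_i)\in\V^m$.
\item[(b)] Let $(E,\theta)$ be $(K_+,\gamma^{-1})$ or $(K_-,\gamma)$, and let $S=\sum_{0\le j<m}\xi_j\theta^j\in E^s$ with $\xi_j$ independent and uniform on $\V$. If $\eta\in E$, $z\in E^s$, $0\le i\le m$ and $M^{pi}\le V(\eta)$, then
$$\PP\bigl(\|\eta S-z\|\le C\bigr)=O\bigl((C_0/\#\V)^i\bigr)$$
uniformly in $m,i,\eta,z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) If $(v_i)$ and $(v_i')$ have the same sum, each carry
$$\sum_{i<j}(v_i-v_i')\gamma^{i-j}=-\sum_{i\ge j}(v_i-v_i')\gamma^{i-j}$$
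is bounded in $K_+^s$ and in $K_-^s$, independently of $p$. So it lies in a fixed finite set. The carries and $(v_i)$ determine $(v_i')$.

(b) Condition on the $\xi_j$ with $j\ge i$. Each coordinate of $\theta^{-i}\sum_{j<i}\xi_j\theta^j$ is an element of $R$ which is bounded in the factor of $K$ other than $E$. Since $S$ is bounded, the event confines this coordinate to a box of volume $O(M^{pi}/V(\eta))=O(1)$ in $E$. So there are $O(1)$ possible values, and (a) applies to each.
\end{proof}

\subsection*{Probability}

Two random variables are \emph{$\varepsilon$-close} if their laws are at total variation distance at most $\varepsilon$. A variable $X$ is \emph{$\varepsilon$-invariant} under $z$ if $X$ and $X+z$ are $\varepsilon$-close. Adding an independent variable preserves this property. We write $H$ for entropy and $I$ for mutual information, and use their standard properties~\cite{CT}. Pinsker's inequality gives the following.

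\begin{itemize}
\item[(P)] Let $\xi$ be uniform on a set of bounded size and independent of $X$, and put $\iota=I(\xi;X+\varphi(\xi))$. Then $X$ is $O(\sqrt\iota)$-invariant under every difference of two values of $\varphi$.
\end{itemize}

\section{Parallel algorithm}\label{algo}

The algorithm is a block carry scheme, as in~\cite{FHPS}. We first isolate what it needs from the alphabet.

\begin{definition}
An alphabet $\A\subset R$ has the \emph{covering property} if there are an integer $n\ge1$ and an open set $\Omega\subset K$ such that $0\in\Omega$, $\Omega+R=K$, and every element of $R\cap(\beta^n\Omega-\Omega)$ is of the form $\sum_{0\le i<n}x_i\beta^i$ with $x_i\in\A$.
\end{definition}

Let $\mathcal B\subset R$ be any finite alphabet. To a finite sequence $(z_i)$ on $\mathcal B$ attach the points
$$y_j=\Bigl(\sum_{i<0}z_{jn+i}\beta^{i},\ -\sum_{i\ge0}z_{jn+i}\beta^{i}\Bigr)\in K_+\times K_- .$$
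They lie in a compact set depending only on $\mathcal B$. Hence there is $\delta>0$ such that every $y$ in this set has a \emph{carry} $c(y)\in R$ with $y+B(\delta)\subset c(y)+\Omega$, and we may take $c(0)=0$. Let $\tilde y_j$ be obtained from $y_j$ by keeping only the terms with $|i|\le t$, where $t$ is fixed so that always $\|y_j-\tilde y_j\|\le\delta$.

\medskip\hrule\medskip
\noindent\textbf{Algorithm}: Conversion from $\mathcal B$ to an alphabet $\A$ with the covering property.
\medskip\hrule\medskip
\noindent\textsl{Input}: a finite sequence $(z_i)$ on $\mathcal B$.\\
\textsl{Output}: a finite sequence on $\A$ with the same value.

\smallskip
\noindent\texttt{for each $j$ in parallel do}\\
0.\quad $Z_j:=\sum_{0\le i<n}z_{jn+i}\beta^i$\\
1.\quad $c_j:=c(\tilde y_j)$\\
2.\quad write in block $j$ a fixed word of length $n$ and value $Z_j+c_j-\beta^nc_{j+1}$\\
\hspace*{0.75cm}(the zero word if this value is $0$)
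\medskip\hrule\medskip

\begin{thm}\label{correct}
If $\A$ has the covering property, the algorithm is a conversion computable in parallel, for every finite $\mathcal B\subset R$. In particular $\A$ allows parallel addition, and $\Fin_\A(\beta)=R$.
\end{thm}

\begin{proof}
We have $Z_j=\beta^ny_{j+1}-y_j$ in both factors of $K$. Thus
$$Z_j+c_j-\beta^nc_{j+1}=\beta^n(y_{j+1}-c_{j+1})-(y_j-c_j)\in R\cap(\beta^n\Omega-\Omega),$$
and the word in Line 2 exists. It depends on a bounded window of the input, and it is zero when that window is zero. The carries cancel in the total value.
\end{proof}

\section{Lower bound}\label{lower}

\begin{thm}\label{necessary}
If an alphabet of $N$ complex digits allows parallel addition, then $N>M$. If $N\ge3$, then moreover $g_N>M$.
\end{thm}

\begin{proof}
Let $a_1,\dots,a_{N-1}$ be the non-zero digits. By composition, for each $m$ there is a function $\Phi_m$, computable in parallel, that adds $m$ words. An \emph{array} is a finitely supported family of integers $(n_{ij})$, and its value is $\sum n_{ij}\beta^ia_j$. An array with entries in $[0,C]$ splits, position by position, into a bounded number of words. So it can be converted in parallel into a single word.

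\smallskip
\emph{Step 1: counting.} At least $cM^n$ of the tiles $z+F_0$, $z\in R$, meet $\beta^nB_+\times B_-$. Expand these $z$ by Lemma~\ref{lattice}(b) and add a constant to all coefficients. This gives $cM^n$ different sums with $n+O(1)$ terms and bounded non-negative coefficients. If $e$ of the digits are linearly independent over $\Q(\beta)$, words of length $n+O(1)$ therefore take at least $(cM^n)^e$ values, and $g_N\ge M^e$. We are done if $e\ge2$. Otherwise we rescale so that the digits lie in $R$. They generate a non-zero ideal $\mathfrak a$, which is again a lattice in $K$.

\smallskip
\emph{Step 2: redundancy.} Put $[w]=\gv w$ if $N\ge3$, and $[w]=\sum w_iX^i$ if $N=2$. We claim that there are words $u,v$ of equal value with $[u]\ne[v]$. If not, then $[w]=\sigma(a\cdot\gv w)$ for a function $\sigma$ on $\Fin_\A(\beta)$. For the moment we use the same symbol for a word and its value. Fix a word $x$. If $y$ is any word and $y'$ is a single letter placed far enough from the support of $x$, then no window meets both $x$ and $y'$, and so
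$$[\Phi_3(x,y,y')]-[\Phi_3(x,y,0)]-[\Phi_3(0,y,y')]+[\Phi_3(0,y,0)]=0 .$$
Thus $\sigma(x+y)-\sigma(y)$ is unchanged when a far letter is added to $y$. By Lemma~\ref{lattice}(c) the far letters generate the group $\mathfrak a$, so $y$ plus some sum of far letters equals another sum of far letters. Hence $\sigma(x+y)-\sigma(y)=\sigma(x)$. It follows that $\sigma$ extends to a $\Z[X^{\pm1}]$-linear map on $\mathfrak a$, where $X$ acts as $\beta$. For $N\ge3$ this gives $a_2e_1=\sigma(a_1a_2)=a_1e_2$. For $N=2$ it gives $f(X)=\sigma(f(\beta)a_1)=0$. Both are absurd, and the claim follows. For $N=2$ it yields $M\le g_2<2$. From now on $N\ge3$.

\smallskip
\emph{Step 3: using the redundancy often.} Take a bounded fundamental domain for $\mathfrak a$ containing a neighbourhood of $0$. For $x$ uniform in $K/\mathfrak a$, let $x_i$ be the representative of $\beta^{-i}x$. The elements $z_i=\beta x_{i+1}-x_i$ lie in a finite subset of $\mathfrak a$. Each value of
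$$Z=\sum_{0\le i<n}z_i\beta^i=\beta^nx_n-x_0$$
has probability $O(M^{-n})$, since it confines the $K_-$-component of $x_0$ to a translate of $\beta^nB_-(C)$. Fix an array for each possible $z_i$, and shift and add these arrays. The result has value $Z$ and is supported on $-C_1\le i\le n+C_1$, and its entries and those of all partial sums lie in $[-C_1,C_1]$. Add $C_1$ to every entry in this range of positions, and convert the array into a word.

Let $\Delta$ be an interval containing the supports of $u$ and $v$, with margins much longer than the window of this conversion. Let $u^*$ be the array of $u$ with $C_1$ subtracted from all entries on $\Delta$, and let $y$ be its value. Fix $t$ large. If $x$ is close enough to $(y_+,0)\equiv(0,-y_-)$, then
$$\sum_{-t\le i<t}z_i\beta^i=\beta^tx_t-\beta^{-t}x_{-t}=y .$$
We may then replace the contributions of these $z_i$ by $u^*$. The entries stay in $[0,2C_1]$, and on $\Delta$ the array becomes that of $u$. The output now has a segment with the value of $u$, which we may overwrite with either $u$ or $v$.

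The same can be done at any position $j\in[2t,n-2t]$, divisible by the block length, for which $\beta^{-j}x$ is close enough to $(y_+,0)$. Let $j$ run over a fixed sparse progression. The expected number of such positions is at least $cn$, so with probability at least $c'$ there are at least $c'n$ of them. Thus each of $c''M^n$ numbers has $2^{c'n}$ representations of length $n+O(1)$. Their generic values are distinct if the progression is sparse enough. Hence $g_N\ge2^{c'}M$.
\end{proof}

\section{Growth rates and representations of zero}\label{zero}

We first show that $g_N$ is very close to $N$ in the range that concerns us.

\begin{prop}\label{growth}
\begin{enumerate}
\item[(a)] If $\beta$ is not a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$, then $g_N=N$.
\item[(b)] In all cases $g_N\ge N-(N-1)N^{2-M^2}$.
\item[(c)] We have $g_4\ge g_2^2$, and $g_2^2>M$ if $M<3$.
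\end{enumerate}
\end{prop}

\begin{proof}
For two words of length $m$, let $D_j\in\Z[X]$ be the difference of their indicator polynomials of the letter $j$, and put $D=(D_0,\dots,D_{N-1})$. The generic values agree if and only if $f$ divides $D$. This proves (a).

(b) The two words differ in $\|D\|_2^2/2$ positions, where $D$ determines both letters. So two uniform random words give a prescribed $D$ with probability at most $N^{-m-\|D\|_2^2/2}$. Write $D=\sum_iz_iX^if$ with $z_i$ in $\Lambda=\{z\in\Z^N:\sum_j z_j=0\}$. Orthogonalizing $f,Xf,X^2f,\dots$ gives
$$\|D\|_2^2=\sum_i\delta_i^2\,\|z_i+t_i\|_2^2,$$
where $t_i$ is a real linear combination of $z_{i+1},z_{i+2},\dots$. Here $\delta_i$ is the norm of the product of $f$ with a monic real polynomial, so $\delta_i\ge M$ by Landau's inequality. By Poisson summation, a Gaussian sum over a translate of $\Lambda$ is at most the sum over $\Lambda$. Summing over $z_0,z_1,\dots$ in turn, we find that the generic values agree with probability at most $(\Theta/N)^m$, where
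$$\Theta=\sum_{z\in\Lambda}N^{-M^2\|z\|_2^2/2}\le\sum_{j\ge0}\bigl(N(N-1)N^{-M^2}\bigr)^j .$$
The inequality holds because $\|z\|_2^2\ge\|z\|_1$, and a vector of $\Lambda$ with $\|z\|_1=2j$ is a sum of $j$ differences of basis vectors. Now $g_N\ge N/\Theta$ gives (b).

(c) Specializing $e_3$ to $e_1+e_2$ shows that $g_4\ge g_2^2$. For $M\ge1.9$, part (b) gives $g_2^2>4-2^{4-M^2}$. This exceeds $2.6$ for $M\ge1.9$ and $3.8$ for $M\ge2.6$. Hence $g_2^2>M$ for $1.9\le M\le3.8$.

Now compare $\beta$ with $\beta^2$. If they have the same degree, then $M(\beta^2)=M(\beta)^2$, and $g_2(\beta^2)\le g_2(\beta)^2$ by using only the even positions. Otherwise $M(\beta^2)=M(\beta)$, and $g_2(\beta^2)=g_2(\beta)$ because even and odd positions are independent. In both cases the inequality $g_2^2>M$ passes from $\beta^2$ to $\beta$. If $M<1.9$, repeated squaring reaches a base of Mahler measure in $[1.9,3.61]$.
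\end{proof}

Call a word $\omega=\omega_{l-1}\cdots\omega_0$ a \emph{pivot} if the letter $1$ occurs in it at position $0$ and nowhere else. Then $\gv\omega=(1,y_2,\dots,y_{N-1})$, and the map
$$\pi:R^{N-1}\to R^{N-2},\qquad \pi(P)=(P_j-y_jP_1)_{2\le j<N},$$
sends $\gv\omega$ to zero. Let $g_N(\omega)$ be defined like $g_N$, with $\pi\gv w$ in the place of $\gv w$.

\begin{prop}\label{pivot}
For $N\ge4$ we have $\sup_\omega g_N(\omega)\ge\min(g_N,g_2^{N-2})$.
\end{prop}

\begin{proof}
We choose $\omega$ at random, and show that a long random word can nearly be decoded from its image under $\pi$.

Fix $p$ and put $\gamma=\beta^p$. Arrange the generic values of the words of length $p$ in a tree, by reading their coordinates in order. Starting from the leaves, keep at each level the dyadic range of branching numbers that carries the most leaves, and prune to equal branching. This leaves a set $\mathcal P$ with $\#\mathcal P\ge g_N^p/(Cp)^{N}$, in which any first $j-1$ coordinates admit exactly $n_j$ choices of the $j$-th. Thus $\#\mathcal P=\prod n_j$.

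Fix $m$ and put $n=mp$. For $2\le j<N$ let $Y_j=\sum_{i=1}^my_{ji}\gamma^{-i}$, where the $y_{ji}$ are independent and uniform among the values of binary words of length $p$. There are at least $g_2^p$ such values. The binary word of $\beta^{jn}Y_j$ occupies positions in $[(j-1)n,jn)$. These intervals are disjoint, so there is a pivot with $y_j=\beta^{jn}Y_j$.

Independently, let $P=\sum_{0\le i<Tm}\xi_i\gamma^i$ with $\xi_i$ independent and uniform on $\mathcal P$, and put $\xi_i=0$ for other $i$. Let $Z_t$ be the sequence of the $m$ vectors
$$\bigl((\xi_i)_1,\ (\xi_{i+2m})_2,\ (\xi_{i+3m})_3,\ \dots\bigr),\qquad tm\le i<(t+1)m,$$
and let $[Z_t]$ be its value in base $\gamma$, with the lowest position at $0$. We reveal the $Z_t$ for decreasing $t$. The coordinates of each $\xi_i$ then appear in their natural order. So, given the earlier $Z_{t'}$, each vector of $Z_t$ lies in a known set of at most $\#\mathcal P$ elements. Call a sequence of $m$ vectors from these sets a \emph{candidate}. We have
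$$\beta^{-jn}\pi(P)_j=\sum_t\bigl([Z_t]_j-Y_j[Z_t]_1\bigr)\beta^{tn}.$$
Hence, if a candidate $Z$ is compatible with $\pi(P)$ and the earlier $Z_{t'}$, then $D=[Z]-[Z_t]$ satisfies
\begin{equation}\label{list}
\|D_j-Y_jD_1\|\le C\quad\text{in }K_+\qquad(2\le j<N).
\end{equation}

Fix the $\xi_i$. We bound the expected number of candidates that satisfy~\eqref{list}. Sort them into $n^{O(1)}$ classes by the dyadic sizes of the numbers $\max(1,|D_1|_v)$ at the places of $K_+$. For one class, let $i\le m$ be maximal with $M^{pi}\le V(D_1)$ on the class. Since $V(D_1)=O(M^n)$, we have $V(D_1)=O_p(M^{pi})$. The $Y_j$ are bounded in $K_+$, so~\eqref{list} is possible only if every $D_j$ lies in a fixed box of volume $O_p(M^{pi})$ in $K_+$. Once the lowest $i$ vectors of $Z$ are chosen, Lemma~\ref{lattice}(a) leaves $O_p(1)$ values for the rest of $Z$. By Lemma~\ref{small}(a), the class has $O_p((\#\mathcal P)^iC_0^m)$ candidates for which~\eqref{list} is possible. By Lemma~\ref{small}(b), each satisfies it with probability $O_p((C_0/g_2^p)^{i(N-2)})$. So the expected number is at most
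$$\lambda=O_p\bigl(n^{O(1)}\bigr)\,C_0^{Nm}\max\bigl(1,\ \#\mathcal P/g_2^{p(N-2)}\bigr)^m .$$

The chain rule and Jensen's inequality give $H((\xi_i)\mid\pi(P),\omega)\le(T+N)\log\lambda$. Therefore $H(\pi(P)\mid\omega)\ge Tm\log\#\mathcal P-(T+N)\log\lambda$. There are finitely many choices of $\omega$, so letting $T\to\infty$ yields one with $g_N(\omega)^{mp}\ge(\#\mathcal P)^m/\lambda$. Let $m\to\infty$ and then $p\to\infty$.
\end{proof}

\section{Representing almost all blocks}\label{almost}

In this section and the next, $N\ge4$ and $\omega$ is a fixed pivot, of length $l$, with $g_N(\omega)>M$. Put $s=N-2$.

In a word of length $p$, call the lowest and the highest $l+d$ positions the \emph{margins}. Let $\V\subset R^s$ be the set of vectors $\pi\gv w$, where $w$ has length $p$ and zero margins. Then $\#\V\ge g_N(\omega)^{p-2l-2d}$. We fix a large $p$ and some $\sigma\in(1,2]$ such that
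$$C_0/\#\V\le M^{-\sigma p},$$
with $C_0$ from Lemma~\ref{small}. We put $\gamma=\beta^p$ and $Q(m,n)=\gamma^nB_+\times\gamma^mB_-$. A copy of $\omega$ in one of the margins does not change $\pi\gv w$. Inserting at most one copy, we can add to the first coordinate $\gv w_1$ any element of
$$\T=\{0\}\cup\{\beta^i:\ 0\le i<d\ \text{ or }\ p-l-d\le i<p-l\}.$$
Lemma~\ref{lattice}(b,c) has the following consequences. For the statement about $\V$, use the words with a single non-zero letter.

\begin{itemize}
\item[(G1)] If $w$ has length $p$ and zero margins, then $\gv w_1$ is a sum of $O(1)$ elements of $\pm\T$.
\item[(G2)] Each element of $R\cap Q(m,n)$, $m<n$, is a sum of $O(n-m)$ terms $\pm\gamma^i\tau$ with $\tau\in\T$ and $m-O(1)\le i\le n+O(1)$. The same holds for vectors in $R^s$, with $\V$ in the place of $\T$.
\end{itemize}

Constants may now depend on all these data, but not on a new integer parameter $h$, which is taken sufficiently large. Put
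$$h_1=\lceil3/(\sigma-1)\rceil h,\qquad h_2=h_1+3h,\qquad k=h^7,\qquad\Gamma=\gamma^k .$$
Let $(\xi_i)_{i\in\Z}$ be independent and uniform on $\V$.

\begin{lemma}\label{smooth}
Let $(E,\theta)$ be $(K_+,\gamma^{-1})$ or $(K_-,\gamma)$, and let $U$ be uniform on the unit ball $B_E$ and independent of the $\xi_i$. There is $b\in B_E^s$ such that
$$\sum_{0\le i<h_1}(b\cdot\xi_i)\theta^i+\theta^{h_1+2h}U$$
is $e^{-ch}$-invariant under all $z\in\theta^hB_E$.
\end{lemma}

\begin{proof}
Identify $E$ with its dual by a character $\chi$. Let $S=\sum_{0\le i<h_1}\xi_i\theta^i$, let $S'$ be an independent copy, and let $\phi_b$ be the characteristic function of $b\cdot S$. Choose an integrable $g\ge0$ on $E^s$, with $g\ge1$ on $B_E^s$, whose Fourier transform has compact support. Then
$$\int_{B_E^s}|\phi_b(\eta)|^2\,db\le\mathbb E\,\hat g\bigl(\eta(S-S')\bigr)\le C\bigl(V(\eta)^{-\sigma}+M^{-\sigma ph_1}\bigr)$$
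by Lemma~\ref{small}(b). Put $\alpha=(\sigma-1)/2$. For $z\in\theta^hB_E$ we have $|1-\chi(\eta z)|^2\le C\min(1,V(\eta)\|\theta^h\|)^{\alpha}$. By Plancherel's theorem, the squared $L^2$ distance between the density in the statement and its translate by $z$ is at most
$$C\int_E|\phi_b(\eta)|^2\,|\psi(\theta^{h_1+2h}\eta)|^2\min\bigl(1,V(\eta)\|\theta^h\|\bigr)^\alpha d\eta,$$
where $\psi$ is the characteristic function of $U$. This bound does not involve $z$. Its average over $b$ is at most
$$C\|\theta^h\|^\alpha\int_EV(\eta)^{\alpha-\sigma}d\eta+CM^{p(h_1+2h)-\sigma ph_1}\le e^{-ch},$$
the integral being finite because $\sigma-\alpha>1$. Choose $b$ that does no worse than the average. The supports are bounded, so the $L^2$ estimate gives an $L^1$ estimate.
\end{proof}

Denote by $b_+$ and $b_-$ the vectors obtained for $K_+$ and $K_-$. We merge them into a single vector over $R$.

\begin{lemma}\label{merge}
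There are $b,b'\in R^s$ with $\|b-(\gamma^{h_2}b_+,\gamma^{-h_2}b_-)\|\le h^3$, $b\cdot b'=1$ and $\|b'\|\le e^{Ch}$.
\end{lemma}

\begin{proof}
Let $P$ be the product of the primes up to a large constant $\ell_0$. By cocompactness, some $b\in R^s$ with $b_1\equiv1\pmod{PR}$ is within $O(1)$ of the target. Add $Pz_1$ to $b_1$ and $Pz_2$ to $b_2$, with $z_1,z_2$ independent and uniform on $\{1,\dots,h^2\}$. Then $b_1=0$ has probability at most $h^{-2}$.

A maximal ideal containing $b_1$ has residue characteristic $\ell>\ell_0$. For each $\ell\le h^2$ there are at most $d$ maximal ideals, and each contains both $b_1$ and $b_2$ with probability at most $4/\ell^2$. By~\eqref{product}, a given $b_1\ne0$ lies in $O(h)$ maximal ideals, and each of those with $\ell>h^2$ contains $b_2$ with probability at most $h^{-2}$. The total is less than $1$, so for some choice $b_1b_1'+b_2b_2'=1$ is solvable in $R$. We may take $b_2'\in b_1F_0$. Since $\|b_1^{-1}\|\le e^{Ch}$ by~\eqref{product}, the bound on $b'=(b_1',b_2',0,\dots,0)$ follows.
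\end{proof}

Fix this $b$. For a finite set $\Delta\subset\Z$ put $Y_\Delta=\sum_{i\in\Delta}(b\cdot\xi_i)\gamma^i\in R$. We write $U(m,n)$ for a variable uniform on $Q(m,n)$ and independent of the other summands.

\begin{lemma}\label{extend}
Let $\Delta$ be an interval of at most $k$ integers, let $j\in\Delta$, and let $\Delta'$ be the set of elements of $\Delta$ of the form $j+2h+t(h_1+h)$ with $t\ge0$. Then $Y_{\Delta\setminus\Delta'}+U(j-h_2,j+h_2)$ is $e^{-ch}$-close to a variable of the form $W+U(m,n)$, where $m<\min\Delta-h$ and $n>\max\Delta+h$.
\end{lemma}

\begin{proof}
We enlarge the uniform summand step by step. Suppose that it is $U(m,n)$, with $n-m\ge2h_2$ and $n-h\le\max\Delta$. Consider the sum of the terms with indices $n-h-i$, $0\le i<h_1$. Its $K_-$-component lies in $\gamma^{m+2h}B_-(C)$. Its $K_+$-component is
$$\gamma^{n+h_1+2h}\sum_{0\le i<h_1}(b_+\cdot\xi_{n-h-i})\gamma^{-i},$$
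up to an error in $\gamma^{n-h}B_+(Ch^3)$. The variable $U(m,n)$ absorbs this error and the $K_-$-component at a cost $e^{-ch}$. By Lemma~\ref{smooth} we may then add, at the same cost, an independent variable uniform on $\gamma^{n+h_1+h}B_+$. Together with the $K_-$-component of $U(m,n)$, it forms a summand $U(m,n+h_1+h)$.

Starting from $n=j+h_2$, successive steps use disjoint sets of indices, all greater than $j$ and outside $\Delta'$. We stop when $n-h>\max\Delta$. Then we lower $m$ in the same way, using $b_-$ and indices less than $j$. There are at most $k$ steps, and their costs add.
\end{proof}

The next proposition removes the auxiliary noise.

\begin{prop}\label{invariant}
$Y_{[0,k)}$ is $e^{-ch}$-invariant under every $z\in R\cap(\Gamma F_0-F_0)$.
\end{prop}

\begin{proof}
\emph{Step 1: local invariance.} Apply Lemma~\ref{extend} with $\Delta=[-h^5,h^5]$ and $j=0$. Let $A$ be the set of values that $Y_{\Delta\setminus\Delta'}$ takes with probability greater than $2\vol Q(-h_2,h_2)/\vol Q(m,n)$. Testing the lemma on the set $A+Q(-h_2,h_2)$ gives $\PP(A)\le e^{-ch}+\PP(A)/2$. Hence
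$$H(Y_{\Delta\setminus\Delta'})\ge2h^5p\log M-O(h).$$
On the other hand, $H(Y_\Delta)\le2h^5p\log M+O(h)$ by Lemma~\ref{lattice}(a). As the $\xi_i$ are independent,
$$\sum_{i\in\Delta'}I(\xi_i;Y_\Delta)\le I\bigl((\xi_i)_{i\in\Delta'};Y_\Delta\bigr)=H(Y_\Delta)-H(Y_{\Delta\setminus\Delta'})=O(h).$$
There are at least $ch^4$ terms. By (P), for some $i\in\Delta$ the variable $Y_\Delta$ is $O(h^{-3/2})$-invariant under $\gamma^i\,b\cdot v$ for all $v\in\V$. Shifting indices, we see that $Y_{[-3h^5,3h^5]}$ has this property for every $|i|\le h^5$.

Let $z\in R$ with $\|z\|\le e^{Ch}$. By (G2) applied to $zb'$, the number $z=b\cdot zb'$ is a sum of $O(h)$ terms $\pm\gamma^i\,b\cdot v$ with $|i|=O(h)$. Thus $Y_{[-3h^5,3h^5]}$ is $O(h^{-1/2})$-invariant under $z$.

\smallskip
\emph{Step 2: amplification.} Let $\nu$ be the law of $Y_{[0,k)}$. Choose $h$ disjoint intervals $[j_t-3h^5,j_t+3h^5]$ in $[0,k)$, and let $\nu_t$ be the laws of the corresponding sums. Let $\lambda_t$ be the law of $U(j_t-h_2,j_t+h_2)$ rounded to $R$ by means of the fundamental domain $\gamma^{j_t}F_0$. By Step~1, the signed measure $\nu_t*(\delta_0-\lambda_t)$ has $\ell^1$ norm at most $1/2$. So for $m\le h$ the measure
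$$\nu*(\delta_0-\lambda_1)*\cdots*(\delta_0-\lambda_m)$$
has norm at most $2^{-m}$. Expanding, we find that it equals $\nu$ plus fewer than $2^m$ signed terms, each a probability measure with some $\nu*\lambda_t$ as a convolution factor.

Let $z\in R\cap(\Gamma F_0-F_0)$. By Lemma~\ref{extend}, $Y_{[0,k)}+U(j_t-h_2,j_t+h_2)$ is $e^{-ch}$-invariant under $z$. Rounding commutes with translation by $z$, so the same holds for $\nu*\lambda_t$. Hence $\nu$ is $(2^{-m}+2^me^{-ch})$-invariant under $z$. Take $m=\lfloor c'h\rfloor$ with $c'$ small.
\end{proof}

Let $\mathcal S$ be the set of values of $Y_{[0,k)}$. For a fundamental domain $F$ and $x\in K/R$, let $\hat x\in F$ be the representative of $x$, and put
$$r(x)=\Gamma\hat x-\widehat{\Gamma x}\in R .$$

\begin{coro}\label{domain}
There is a translate $F\subset B(e^{Ch})$ of $F_0$ for which $r(x)\in\mathcal S$ outside a set of volume $e^{-ch}$.
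\end{coro}

\begin{proof}
Let $r_0$ be the function attached to $F_0$. By Proposition~\ref{invariant} and Fubini's theorem, some $y\in\mathcal S$ satisfies $y+r_0(x)\in\mathcal S$ outside a set of volume $e^{-ch}$. Put $x_*=y/(\Gamma-1)$ and $F=x_*+F_0$. Then $\|x_*\|\le e^{Ch}$ and $r(x)=y+r_0(x-x_*)$.
\end{proof}

\section{From almost all to all}\label{all}

\begin{thm}\label{construction}
If $N\ge4$ and $g_N(\omega)>M$ for some pivot $\omega$, then some alphabet of at most $N$ digits in $R$ has the covering property.
\end{thm}

The proof occupies this section. We keep the notation of Section~\ref{almost}, and put
$$L=10h^2,\qquad T=h^{70},\qquad\rho=e^{-h}/(2\|\Gamma\|).$$

\subsection*{The digits}

For a number $q\in R$ chosen below, the digits are defined by the linear form
$$a\cdot P=q\,\bigl(b\cdot\pi(P)\bigr)+P_1 .$$
In particular $\omega$ has value $1$. For each $r\in\mathcal S$ fix a word $w_r$, made of $k$ words of length $p$ with zero margins, such that $b\cdot\pi\gv{w_r}=r$. Put $J(r)=\gv{w_r}_1$, and $J(r)=0$ for $r\notin\mathcal S$. By inserting copies of $\omega$ in $w_r$ or in the zero word, we get words of length $pk$ with the values
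\begin{equation}\label{values}
qr+J(r)+\varepsilon\quad\text{and}\quad\varepsilon,\qquad\text{for all }\ \varepsilon=\sum_{0\le i<k}\tau_i\gamma^i,\ \ \tau_i\in\T .
\end{equation}
Below, $\varepsilon_0,\varepsilon_1,\dots$ are independent variables of this form, with the $\tau_i$ independent and uniform on~$\T$.

A \emph{step} leads from $x\in K$ to $\Gamma x-z/q$, where $z$ is the value of a word of length $pk$. Our aim is to connect points of $K$ by sequences of steps.

Call $x\in K/R$ \emph{regular} if $r(x)\in\mathcal S$ and the balls of radius $e^{-h}$ around $\hat x$ and $\widehat{\Gamma x}$ lie in $F$. Call it \emph{very regular} if this holds with radius $2e^{-h}$. All points outside a set of volume $e^{-ch}$ are very regular. Suppose that $\|z\|$ and $\|\Gamma z\|$ are at most $e^{-h}$, as is the case for $z\in B(2\rho)$. Then
\begin{equation}\label{stable}
x\text{ regular}\ \Rightarrow\ r(x+z)=r(x),\qquad x\text{ very regular}\ \Rightarrow\ x+z\text{ regular}.
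\end{equation}

\begin{lemma}\label{choice}
There is $u\in F$ with the following properties, the probabilities being over the $\varepsilon_i$.
\begin{enumerate}
\item[(a)] The point $u$ is regular, and $\|u_+^{-1}\|\le e^h$.
\item[(b)] Let $D=\sum_{0\le i<h}\Gamma^{2h^2-1-i}\varepsilon_i$. For every $y\in K/R$, with probability at least $1-e^{-ch}$, all points of $y+(u_+D,0)+B(\rho)$ are regular.
\item[(c)] Let $P_t=\sum_{h^2\le i<t}\Gamma^{-1-i}\varepsilon_i$. For $L<t\le L+5h^2$, with probability at least $1-e^{-ch}$, the point $\Gamma^{t-L}(u_+(1+P_t),u_-)$ is very regular.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $u$ uniform in $F$. We show that each property holds with probability $1-o(1)$. This is clear for (a).

For (c), fix the $\varepsilon_i$. The map $u\mapsto(u_+(1+P_t),u_-)$ moves the points of $F$ by $o(1)$ and changes volume by a factor $1+o(1)$. So the image of $u$ has bounded density on $K/R$. Multiplication by $\Gamma$ preserves volume, so the failure probability is at most $e^{-ch}$ on average over $u$. Apply Markov's inequality.

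For (b), let $D'$ be an independent copy of $D$. Sums $\sum\tau_i\gamma^i$ over a fixed, sufficiently sparse progression of indices are distinct, so $\PP(D=D')\le e^{-chk}$. A non-zero value $P$ of $D-D'$ is $\Gamma^{2h^2-h}$ times an element of $R$ of norm at most $e^{Chk}$. By~\eqref{product}, every coordinate of $P$ in $K_+$ has size at least $e^{ch^2k}$. The variable $u_+P$ has density $O(1/V(P))$ on a box of volume $O(V(P))$. By Lemma~\ref{lattice}(a), at most $O(1+V(P)\vol B_-(\rho))$ points of $R$ are within $2\rho$ of this box. Therefore
$$\PP_u\bigl((u_+P,0)\in R+B(2\rho)\bigr)=O\bigl(\vol B(\rho)+1/V(P)\bigr).$$
Let $\varphi_u$ be the density on $K/R$ of $(u_+D,0)$ plus an independent uniform point of $B(\rho)$. Then
$$\|\varphi_u\|_2^2\le\PP\bigl((u_+(D-D'),0)\in R+B(2\rho)\bigr)/\vol B(\rho).$$
Since $\vol B(\rho)\ge e^{-Ck}$, the average of $\|\varphi_u\|_2^2$ over $u$ is $O(1)$. By~\eqref{stable}, a ball of radius $\rho$ that contains an irregular point contains no very regular point. So by the Cauchy--Schwarz inequality the failure probability in (b) is at most $e^{-ch}\|\varphi_u\|_2$, for all $y$ at once. Apply Markov's inequality again.
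\end{proof}

We treat forward steps in detail. Backward steps are symmetric, with $\Gamma$ and $\Gamma^{-1}$ exchanged, $K_+$ and $K_-$ exchanged, and the regularity of $x$ replaced by that of $\Gamma^{-1}x$. Let $u'\in F$ be given by the backward version of Lemma~\ref{choice}. Choose $q\in R$ within $O(1)$ of
$$q^*=\bigl(-\Gamma^L/u_+,\ \Gamma^{-L-1}/u'_-\bigr).$$
Then $qF_0\subset Q(-(L+2)k,(L+2)k)$, and the group $G=q^{-1}R/R$ satisfies $\log\#G=O(Lk)=O(h^9)$.

Write $x\approx y$ if $\|x-y\|\le e^{-ch^2k}$. Such an error is much smaller than $\rho$, and it keeps this form under multiplication by $\Gamma^{\pm1}$ or by a power of $h$. Let $\|z\|\le e^{Ck}$, as holds for $z=J(r)+\varepsilon$. From $1/q-1/q^*=(q^*-q)/(qq^*)$ we get
\begin{equation}\label{delay}
\begin{aligned}
-\Gamma^jz/q&\approx(u_+\Gamma^{j-L}z,\ 0)&&\text{for }0\le j\le2L-h^2,\\
\Gamma^jz/q&\approx0&&\text{for }0\le j\le L-h^2 .
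\end{aligned}
\end{equation}
So the terms $J(r)+\varepsilon$ in~\eqref{values} become visible only after a delay of about $L$ steps.

\subsection*{A random walk on the carries}

Define a Markov chain on $K/R$ by
\begin{equation}\label{chain}
x_{t+1}=\Gamma x_t-\bigl(J(r(x_t))+\varepsilon_t\bigr)/q .
\end{equation}
It maps cosets of $G$ to cosets of $G$. If $x_t$ is regular, then by~\eqref{values} and~\eqref{delay} a step leads from $\hat x_t$ to $\hat x_{t+1}$. The backward chain is $x\mapsto\Gamma^{-1}\bigl(x+(J(r(\Gamma^{-1}x))+\varepsilon)/q\bigr)$.

\begin{lemma}\label{mixing}
Let $T/2\le T'\le T$, and let $x_0$ have any distribution on a coset of $G$. Suppose that $x_0,\dots,x_{T'}$ are all regular with probability at least $1-e^{-ch}$. Then $x_{T'}$ is $o(1)$-close to uniform on its coset.
\end{lemma}

\begin{proof}
Put $r_t=r(x_t)$. It takes at most $e^{Ck}$ values. If $x_t$ is regular, then $r_t=r(\Gamma^{-1}x_{t+1})$ by~\eqref{stable} and~\eqref{delay}. So Fano's inequality gives $H(r_t\mid x_{t+1})\le e^{-ch}$. Given $r_t$ and $\varepsilon_t$, the variables $x_t$ and $x_{t+1}$ determine each other. Hence
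$$\iota_t:=I(\varepsilon_t;x_{t+1}\mid r_t)=H(x_{t+1}\mid r_t)-H(x_t\mid r_t),$$
and therefore
\begin{equation}\label{increase}
H(x_{t+1})\ge H(x_t)+\iota_t-e^{-ch}.
\end{equation}
It follows that $\sum_{t<T'}\iota_t=O(h^9)$. So there is a run of $3L$ consecutive times $t_1-3L\le t<t_1$ on which $\iota_t\le\iota$, where $\iota=O(h^{-59})$.

Let $t$ be in this run. For $0\le i<k$, let $\delta_i(r)$ be the least $\delta$ such that $\Gamma x_t$, conditioned on $r_t=r$, is $\delta$-invariant under all $\gamma^i\tau/q$ with $\tau\in\T$. The information that $x_{t+1}$ gives on the $i$-th digit of $\varepsilon_t$, given $r_t$ and the other digits, is at most $\iota_t$. So (P) gives $\mathbb E\,\delta_i(r_t)=O(\sqrt\iota)$. This has two consequences.

First, $\Gamma x_t$ is $O(\sqrt\iota)$-invariant under all these $\gamma^i\tau/q$. Second, by (G1), $J(r)+\varepsilon$ is a sum of terms $\pm\gamma^i\tau$, with $O(1)$ terms for each $0\le i<k$. Conditioning on $r_t$ and $\varepsilon_t$, we deduce that $x_{t+1}$ is $O(k\sqrt\iota)$-close to $\Gamma x_t$.

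Thus $x_{t_1}$ is $O(Lk\sqrt\iota)$-close to $\Gamma^{t_1-t}x_t$ for every $t$ in the run. It is therefore $O(Lk\sqrt\iota)$-invariant under $\gamma^i\tau/q$ for all $0\le i<3Lk$. Every element of $G$ is of the form $z/q$ with $z\in R\cap\Gamma^{L+3}qF_0$, so by (G2) it is a sum of $O(Lk)$ of these elements and their negatives. Hence the distance from $x_{t_1}$ to the uniform law is $O((Lk)^2\sqrt\iota)=O(h^{-11})$. Since $\log\#G=O(h^9)$, we get $H(x_{t_1})\ge\log\#G-o(1)$. By~\eqref{increase} the same holds at time $T'$, and Pinsker's inequality finishes the proof.
\end{proof}

Let $\Omega$ be the set of $x\in K$ from which more than $\#G/2$ interior points of $F$ can be reached in exactly $T$ forward steps, and likewise in exactly $T$ backward steps. This set is open.

\begin{lemma}\label{cosets}
$\Omega+q^{-1}R=K$.
\end{lemma}

\begin{proof}
The uniform law on a coset of $G$ is unchanged by adding the independent variable $-\Gamma^LD/q\approx(u_+D,0)$. By Lemma~\ref{choice}(b), the proportion of irregular points in any coset is therefore at most $e^{-ch}$.

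Let $x_0$ be uniform on a given coset. For fixed $\varepsilon_t$, the map~\eqref{chain} is injective on regular points, because $r(x_t)$ can be read from $x_{t+1}$. So for each $y$, the probability that $x_0,\dots,x_{t-1}$ are regular and $x_t=y$ is at most $1/\#G$. Hence an irregular point occurs by time $T$ with probability at most $(T+1)e^{-ch}$. The same holds backwards. Some fixed $x_0$ in the coset thus satisfies the hypothesis of Lemma~\ref{mixing} in both directions, and then $\hat x_0\in\Omega$.
\end{proof}

Finite inputs must have finite outputs, so the point $0$ has to be treated individually. Averaging over the starting point is no longer possible.

\begin{lemma}\label{origin}
$0\in\Omega$.
\end{lemma}

\begin{proof}
\emph{Entering $F$.} The word $\omega$, padded with zeros, gives a step from $0$ to $x_0=-1/q$. For $0\le t<L$ take the step with value $\varepsilon_t$, where now $\varepsilon_t=0$ for $t<h^2$. By~\eqref{delay},
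$$x_L\approx(u_+(1+P_L),0)\approx(u_+,0).$$
Next take the step with value $qr(u)+J(r(u))+\varepsilon_L$. It leads to $x_{L+1}\approx\widehat{\Gamma u}-(0,\Gamma u_-)$. This point lies in $F$, because $u$ is regular and $\|\Gamma u_-\|\le e^{-ck}$. From then on follow the chain~\eqref{chain}. Modulo $R$ we have, for all $0\le t_0\le t$,
\begin{equation}\label{unroll}
x_t=\Gamma^{t-t_0}x_{t_0}-\sum_{t_0\le i<t}\Gamma^{t-1-i}(J_i+\varepsilon_i)/q,
\end{equation}
where $J_i=0$ for $i<L$, $J_L=J(r(u))$, and $J_i=J(r(x_i))$ for $i>L$. We show that each $t>L$ has probability at most $e^{-ch}$ of being the first time after $L$ at which $x_t$ is irregular.

\smallskip
\emph{Early times.} Let $L<t\le L+5h^2$. By~\eqref{delay} and by~\eqref{unroll} with $t_0=0$,
$$x_t\approx\Gamma^{t-L}\bigl(u_+(1+P_t),u_-\bigr)-(0,\Gamma^{t-L}u_-).$$
The claim follows from Lemma~\ref{choice}(c) and~\eqref{stable}.

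\smallskip
\emph{Later times.} Let $t>L+5h^2$ and $t_0=t-L-2h^2$, so that $t_0>h^2$. In~\eqref{unroll}, the terms with $i\ge t_0+3h^2$ are $\approx0$. For $t_0\le i<t_0+3h^2$ we have $x_i\approx\Gamma^{i-t_0}x_{t_0}$. If no irregular point occurs strictly between $L$ and $t$, each of these $J_i$ is therefore either a constant or $J(r(\Gamma^{i-t_0}x_{t_0}))$. Finally, the variables $\varepsilon_{t_0},\dots,\varepsilon_{t_0+h-1}$ contribute $\approx(u_+D,0)$, with $D$ distributed as in Lemma~\ref{choice}(b). On this event, then,
$$x_t\approx y+(u_+D,0),$$
where $y$ is a function of $x_{t_0}$ and of the $\varepsilon_i$ with $i\ge t_0+h$. So $y$ is independent of $D$, and Lemma~\ref{choice}(b) gives the claim.

\smallskip
Lemma~\ref{mixing} now applies to the chain started at $x_{L+1}$, with $T'=T-L-2$. This proves the forward condition. For the backward one, $\omega$ leads from $0$ to $\Gamma^{-1}/q$, and $L$ further backward steps lead to a point $\approx(0,u'_-)$. The rest is symmetric.
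\end{proof}

\begin{proof}[Proof of Theorem~\ref{construction}]
Let $x,x'\in\Omega$, and suppose that $z=q(\Gamma^{2T}x-x')$ lies in $R$. The points of $F$ reached from $x$ in $T$ forward steps and those reached from $x'$ in $T$ backward steps all lie in $F\cap(\Gamma^Tx+q^{-1}R)$. This set has $\#G$ elements, so some point is reached from both. Hence $2T$ steps lead from $x$ to $x'$, which means that $z$ is the value of a word of length $2Tpk$. By Lemmas~\ref{cosets} and~\ref{origin}, the covering property holds with the open set $q\Omega$ and $n=2Tpk$.
\end{proof}

\section{Minimal alphabets}\label{final}

Proposition~\ref{pivot} and Theorems~\ref{construction} and~\ref{correct} show that for $N\ge4$,
\begin{equation}\label{sufficient}
\min(g_N,g_2^{N-2})>M\quad\Longrightarrow\quad\text{some alphabet of $N$ digits allows parallel addition.}
\end{equation}
Indeed, every finite subset of $R$ can be converted to the alphabet that we constructed. This remains true if we adjoin further digits from $R$, or multiply all digits by a unit of $R$. So we may take exactly $N$ digits, all in $\Z[\beta]$, and $\Fin_\A(\beta)$ is then the ring $\Z[\beta,\beta^{-1}]$.

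\begin{thm}\label{criterion}
Let $\beta$ be algebraic, with $|\beta|>1$ and no conjugate of modulus~$1$, and let $N\ge5$. Some alphabet of $N$ digits allows parallel addition in base $\beta$ if and only if $g_N>M$. In particular, for $M\ge4$,
$$\mu(\beta)=\min\{N:g_N>M\}.$$
\end{thm}

\begin{proof}
Necessity is Theorem~\ref{necessary}. Suppose that $g_N>M$. If $M<3$, then $g_2^{N-2}>M$ by Proposition~\ref{growth}(c). If $M\ge3$, then $g_2>1.99$ by Proposition~\ref{growth}(b), and $g_2^{N-2}>N>M$. In both cases~\eqref{sufficient} applies. For the last statement, note that for $M\ge4$ both sides are at least $5$.
\end{proof}

\begin{thm}\label{main}
Let $\beta$ be algebraic, with $|\beta|>1$ and no conjugate of modulus~$1$, and put $N=\lfloor M\rfloor+1$.
\begin{enumerate}
\item[(a)] If $M\ge3$, then $\mu(\beta)=N$, unless $\beta$ is a root of a non-zero polynomial with coefficients in $\{-1,0,1\}$ and also $N-M<2^{4-M^2}$. In that case $\mu(\beta)\in\{N,N+1\}$.
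\item[(b)] If $M<3$, then $N\le\mu(\beta)\le4$.
\end{enumerate}
The upper bounds are achieved by alphabets $\A\subset\Z[\beta]$ with $\Fin_\A(\beta)=\Z[\beta,\beta^{-1}]$.
\end{thm}

\begin{proof}
Theorem~\ref{necessary} gives $\mu(\beta)\ge N$. For (b), apply~\eqref{sufficient} with four digits and Proposition~\ref{growth}(c).

Let $M\ge3$, so that $N\ge4$. If $\beta$ is not a root of a polynomial as in (a), then $g_N=N$ and $g_2^{N-2}=2^{N-2}\ge N$, so~\eqref{sufficient} applies. In general, Proposition~\ref{growth}(b) gives
$$g_N>N-N^{3-M^2}\ge N-2^{4-M^2},\qquad g_2^2>4-2^{4-M^2},$$
and $g_2^{N-2}>N$ when $N\ge5$. So~\eqref{sufficient} also applies when $N-M\ge2^{4-M^2}$. Finally $g_{N+1}>N>M$ by the same proposition, and Theorem~\ref{criterion} gives $\mu(\beta)\le N+1$.
\end{proof}

A non-zero root of a polynomial with coefficients in $\{-1,0,1\}$ is an algebraic unit, and all its conjugates have modulus strictly between $1/2$ and $2$. This gives the following.

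\begin{coro}
Let $M\ge3$. Then $\mu(\beta)=\lfloor M\rfloor+1$ if $\beta$ is not an algebraic unit, or if it has a conjugate of modulus at least $2$ or at most $1/2$.
\end{coro}

\begin{example}
For an irrational Pisot number $\beta>3$ we get $\mu(\beta)=\lceil\beta\rceil$. So parallel addition needs no more digits than the greedy expansions do. If $\beta^2=a\beta+b$ with $a\ge3$ and $a\ge b\ge1$, the minimum is $a+1$. An alphabet of the form $\{0,1,\dots,m\}$ needs $a+b+1$ digits in this base, even with blocks~\cite{FHPS}.
\end{example}

\begin{example}
If $\beta$ is an algebraic integer with all conjugates outside the closed unit disc, and $|f(0)|\ge3$, then $\mu(\beta)=|f(0)|+1$. For $\beta=-n+i$ with $n\ge2$ this is $n^2+2$. With consecutive integer digits and no blocks, at least $|f(1)|=n^2+2n+2$ digits are needed~\cite{FPS2}.
\end{example}

\begin{example}
Let $\beta=\pm a/b$ in lowest terms, with $a>b\ge2$. Then $\mu(\beta)=a+1$. The digits can be taken in $\Z$, because $R=\Z[1/ab]$. With consecutive integer digits and no blocks, the minimum is $a+b$~\cite{FPS2}.
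\end{example}

\begin{remark}
The method needs four digits: the word $\omega$ imposes one linear relation on the non-zero digits, and two free parameters must remain. This is why the exact value is not determined here for $M<3$. We do not know whether the value $\lfloor M\rfloor+2$ ever occurs for $M\ge3$. The digits and blocks produced by the proof are very large, and the problem with a prescribed block length, or with consecutive integer digits, is a different one which we do not solve.
\end{remark}

\end{document}
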